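# Melting of a colloidal crystal: the phase boundary with controlled errors at strong and weak screening

Claude

*Autonomous unpublished manuscript*

**Abstract.** The melting line of particles with a repulsive Yukawa interaction is studied by means of estimates that hold in the thermodynamic limit in every phase. For strong screening we prove a law of corresponding states: ten moments of the Boltzmann factor determine the pressure up to an error of eleventh order in the screening length, uniformly in temperature. The freezing pressure is then that of an explicit square shoulder up to fourth order, and that of an explicit staircase potential up to eleventh order. For weakly screened point particles we prove that the correlation free energy differs from that of the one-component plasma by a term of order exactly $(\kappa a)^2$, where $a$ is the Wigner–Seitz radius. The shift of the melting line and the width of the coexistence region are at most of this order. The thermodynamic estimates are unconditional. To locate the line we take the transition of the reference system as input.

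## 1. Introduction

Charge-stabilized colloids crystallize under compression. The simplest model of this behaviour is a system of hard spheres with a screened Coulomb repulsion. Even for this model the melting line is hard to predict, since it depends on a small difference between two large free energies.

Kuhn, Diehl, Levin and Barbosa [1] treated two limits. At strong screening they matched a truncated virial expansion for the fluid to a cell theory for the solid. At weak screening they used the Lindemann criterion. Neither approximation becomes exact in its limit. Their coexisting reduced densities tend to $0.983$ and $1.107$, whereas the hard-sphere values are $0.939$ and $1.037$ [2]. Their closed-form Lindemann line gives a melting coupling that diverges as the screening vanishes, whereas the one-component plasma freezes at a coupling near $175$ [3].

The phase diagram has since been mapped by simulation [4,5]. At strong screening the standard theory is the expansion about hard spheres. The diameter of Rowlinson and of Barker and Henderson [6] removes the first order in the softness. The density-dependent diameter of Andersen, Weeks and Chandler [7] leaves a formal error of fourth order. Such schemes have been tested numerically on melting lines [8]. Recent work on strongly screened Yukawa systems uses variational hard-sphere estimates and effective inverse-power exponents [9]. At weak screening one has empirical melting rules [10] and fits in even powers of the screening parameter [5].

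Rigorous results cover the dilute or hot fluid [11], lattice energies [12] and mean-field limits [13]. We know of no published error bound for the expansions above that holds at freezing. A formal series cannot supply one, because its higher terms contain susceptibilities that are infinite at coexistence.

Here we obtain such bounds in both limits. At strong screening we go from the formal fourth order of Ref. [7] to a proved eleventh order, with reference potentials that do not depend on density or phase. At weak screening we establish the quadratic law at every coupling and determine the width of the coexistence region. We do not prove that the reference systems freeze; that is known from simulation [2,3,14].

## 2. The model

The pair potential is infinite for $r<\sigma$, and

$$\beta W(r)=\ell\,\frac{e^{-\kappa r}}{r},\qquad r\ge\sigma . \tag{1}$$

In the notation of Ref. [1], $\ell=\sigma/T^*$. We set the thermal wavelength to one and write $z=e^{\beta\mu}$. For $\kappa>0$ the thermodynamic limit exists, and is the same for free and periodic boundaries [15].

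A first-order transition is a kink in a convex thermodynamic potential. An estimate of the potential therefore locates the transition.

**Lemma 1.** *Let $\psi$ and $\psi_0$ be convex, with $|\psi-\psi_0|\le\eta$ on $[x_0-1,x_0+1]$. Suppose that $\psi_0'$ jumps from $s_-$ to $s_+$ at $x_0$, and that $4\eta<s_+-s_-$. Then $\psi'$ passes the value $(s_-+s_+)/2$, and any point $x_m$ where it does so satisfies*

$$|x_m-x_0|\le\frac{4\eta}{s_+-s_-}. \tag{2}$$

*Proof.* For $0<t<1$ we have $\psi(x_0+t)-\psi(x_0)\ge s_+t-2\eta$. Hence $\psi'(x_0+t)\ge s_+-2\eta/t$. Likewise $\psi'(x_0-t)\le s_-+2\eta/t$. Take any $t>4\eta/(s_+-s_-)$. ∎

We call $x_m$ the transition point. If $\psi'$ jumps across the midpoint, this is the usual coexistence condition. If moreover both slopes are uniformly Lipschitz on either side of their jumps, the coexisting values of the slope agree to $O(\eta^{1/2})$. To see this, take $t=\eta^{1/2}$, and then exchange $\psi$ and $\psi_0$.

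## 3. The strong screening limit ($\kappa d\gg1$)

### A law of corresponding states

For a repulsive potential, the Boltzmann factor $B(r)=e^{-\beta W(r)}$ is nondecreasing and tends to one. It is thus the distribution function of a random diameter $R\ge0$. For any length $d$, define

$$m_j=\mathsf E\,(R/d-1)^j,\qquad \tau=\mathsf E\,|R/d-1|^{11},\qquad z_*=zd^3 .$$

A tilde denotes a second repulsive potential, measured with the same $d$.

**Theorem 1.** *There is an absolute constant $C$ such that, for any two such potentials and every activity,*

$$|\beta p-\beta\tilde p|\,d^3\le C\,(z_*^2+z_*^{12})\Big[\sum_{j=1}^{10}|m_j-\tilde m_j|+\tau+\tilde\tau\Big]. \tag{3}$$

The proof interpolates between Boltzmann factors, in the spirit of Ref. [7], and matches moments, as in Lindeberg's proof of the central limit theorem. The main task is to bound ten derivatives of the cavity function near contact without knowing the phase. For this we need a geometric fact about self-stresses, a notion familiar from the theory of sticky-sphere clusters [16].

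### Eleven contacts cannot carry a stress

For a pair $b=ij$, write $r_b=|x_i-x_j|$.

**Lemma 2.** *Let points of $\mathbb R^3$ have mutual distances at least one. For any set of at most eleven pairs with $r_b=1$, the gradients $\nabla r_b$ are linearly independent.*

*Proof.* Suppose that $\sum_b\omega_b\nabla r_b=0$ nontrivially. Keep only the edges with $\omega_b\neq0$ and their endpoints. The unit vectors along the edges at each vertex are then linearly dependent. Every degree is at least two, and the degrees sum to at most 22.

Let $K$ be the convex hull of the vertices, and call its extreme points corners. The edge vectors at a corner lie in an open hemisphere and make mutual angles of at least $\pi/3$. Since they are dependent, there are at least three of them. If there are exactly three, they are coplanar.

We first show that their spherical convex hull has perimeter $P\ge4\pi/3$, where an arc is counted twice. If every vector is a vertex of this hull, there are at least four, and each side has length at least $\pi/3$.

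Otherwise some vector $w$ lies in the hull of two or three others. Move those towards $w$ until their distance from it is $\pi/3$. This gives a smaller, possibly degenerate, triangle containing $w$. Its sides subtend angles $\alpha\le\pi$ at $w$ that add up to $2\pi$. Each side has length

$$2\arcsin\Big(\frac{\sqrt3}{2}\sin\frac\alpha2\Big)\ge\frac{2\alpha}{3},$$

because the left member is concave on $[0,\pi]$ and equality holds at both ends. Again $P\ge4\pi/3$.

By Crofton's formula, a random great circle meets the spherical hull with probability $P/2\pi$. The directions in which a given corner is a highest point of $K$ therefore occupy a fraction at most

$$\tfrac12\,(1-P/2\pi)\le\tfrac16 \tag{4}$$

of the sphere. These fractions sum to one, so there are at least six corners. The degree count allows at most seven.

*Six corners.* Every fraction equals $1/6$, and some corner has degree three. Its set of directions is contained in the lune of directions making a nonacute angle with its two outer edges. This lune has fraction at most $1/6$, so the set fills it. In particular it contains both normals to the plane of the three edges, and $K$ lies in that plane.

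Thus $K$ is a hexagon with all angles $2\pi/3$ and sides of length at least one. Its diagonals are longer than one, so at most six edges join two corners. There are then at least $18-6=12$ edges, a contradiction.

*Seven corners.* The degree count leaves no other vertex. One corner $o$ has degree four and the rest have degree three. Let $s,s'$ be the two corners not adjacent to $o$. After deleting $o$, these have degree three and the other four have degree two. The remaining graph is either three paths from $s$ to $s'$, or two triangles joined by the edge $ss'$.

A corner of degree three is coplanar with its neighbours, and no three corners are collinear. Two such coplanar quadruples that share three points therefore lie in one plane. Along a path $s=a_0,a_1,\dots,a_j=s'$, apply this to the successive quadruples $\{a_{i-1},a_i,a_{i+1},o\}$. For a triangle $s,a,a'$, apply it to $\{s,a,a',o\}$ and $\{s,a,a',s'\}$.

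In both cases every vertex lies in the plane $oss'$. But four edges at $o$, separated by angles of at least $\pi/3$, do not fit in an open half-plane. ∎

The lemma is sharp. Six coplanar spheres around a seventh have twelve contacts, and opposite stresses on the spokes and the rim balance.

### Proof of Theorem 1

Set $d=1$. Let $B_t=(1-t)B+t\tilde B$, and let $\Xi_t$ be the grand partition function in a cube of side $L$. Define the insertion probability

$$\Pi(x_1,\dots,x_n)=\Big\langle\prod_{i=1}^n\prod_{y}B_t(|x_i-y|)\Big\rangle_t\in[0,1],$$

where $y$ runs over the particles of the system. Differentiating the series for $\Xi_t$ gives

$$\frac{d}{dt}\ln\Xi_t=\frac{z^2}{2}\iint(\tilde B-B)(r_{12})\,\Pi(x_1,x_2)\,dx_1dx_2 . \tag{5}$$

In particular,

$$|\beta p-\beta\tilde p|\le\frac{z^2}{2}\int|B-\tilde B|\,d^3r . \tag{6}$$

*Step 1: a neighbourhood of contact.* Let $\mathcal G$ be a connected graph on $\{1,\dots,n\}$ with at most eleven edges, one of which is $12$. Then $n\le12$. Fix $x_1=0$. By translation invariance, this does not affect the independence of the gradients.

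Let $U_{\mathcal G}$ be the open set where the points are distinct and the $\nabla r_b$, $b\in\mathcal G$, are independent. The sets

$$\mathcal C_{\mathcal G}(\delta)=\{\,|r_b-1|\le\delta\ \text{for }b\in\mathcal G,\quad r_b\ge1-\delta\ \text{for all }b\,\}$$

are compact and decrease to $\mathcal C_{\mathcal G}(0)$, which lies in $U_{\mathcal G}$ by Lemma 2. There are finitely many graphs. We can therefore fix an absolute $\delta\in(0,1/2)$ with $\mathcal C_{\mathcal G}(\delta)\subset U_{\mathcal G}$ for all of them. Put $I=(1-\delta,1+\delta)$.

*Step 2: removal of the tails.* Replace $R$ by the nearest point $R_c$ of $[1-\delta/2,1+\delta/2]$. By (6), the pressure changes by at most $(2\pi/3)z^2\,\mathsf E|R^3-R_c^3|\le Cz^2\tau$. Each $m_j$ with $j\le10$ changes by at most $C\tau$, and $\tau$ does not increase.

Do the same for $\tilde R$, and smooth both laws over an arbitrarily small width. We may then assume that $B_t'$ is a smooth probability density supported in $I$. We may also use periodic boundaries, since by the argument of (5) they change $\ln\Xi_t$ by $O(L^2)$. We take $L>100$, so that no cluster considered below wraps around the cube.

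*Step 3: integration by parts.* For $A$ smooth on $U_{\mathcal G}$ and $h\in C_c^\infty(I)$, define

$$J(\mathcal G,A,h)=z^n\!\int\! A\,h(r_{12})\!\!\prod_{b\in\mathcal G,\ b\ne12}\!\!B_t'(r_b)\prod_{b\notin\mathcal G}B_t(r_b)\ \Pi\ dx_2\cdots dx_n .$$

The integrand is supported in $\mathcal C_{\mathcal G}(\delta)$. Finitely many charts cover this set, in each of which the edge lengths are among the coordinates. Since $B_t,\Pi\le1$ and $\int B_t'=1$,

$$|J(\mathcal G,A,h)|\le C_{\mathcal G,A}\,z^n\int|h|\,dr . \tag{7}$$

The constant does not depend on $L$, $z$ or the potentials.

On $U_{\mathcal G}$ there is a smooth vector field $v$ with $v\cdot\nabla r_{12}=1$ and $v\cdot\nabla r_b=0$ for the other edges. It is obtained by inverting the Gram matrix of the gradients. Write $h'(r_{12})=v\cdot\nabla h(r_{12})$ and integrate by parts. The factors $B_t'$ are constant along $v$, so they are never differentiated. The derivative of $\Pi$ follows from its series:

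$$\nabla_l\Pi(x_1,\dots,x_n)=z\!\int\!\nabla_lB_t(r_{l,n+1})\prod_{i\le n,\ i\ne l}B_t(r_{i,n+1})\,\Pi(x_1,\dots,x_{n+1})\,dx_{n+1}.$$

For a graph with at most ten edges we obtain

$$J(\mathcal G,A,h')=-J(\mathcal G,\nabla\!\cdot\!(Av),h)-\sum_bJ(\mathcal G+b,\ A\,v\!\cdot\!\nabla r_b,\ h). \tag{8}$$

Here $b$ runs over the pairs missing from $\mathcal G$ and over the edges $(l,n+1)$ to a new vertex. Each use of (8) removes one derivative from $h$ and adds at most one edge.

*Step 4: conclusion.* Put

$$G_t(r)=\tfrac12z^2r^2\int_{S^2}\Pi(0,r\hat n)\,d\hat n ,$$

so that $\int G_th\,dr=\frac12J(\{12\},1,h)$. Apply (8) $j\le10$ times and then use (7). The coefficient functions that arise form a fixed finite list. Hence

$$\Big|\int G_t\,h^{(j)}dr\Big|\le C(z^2+z^{12})\int|h|\,dr .$$

By duality,

$$\sup_I|G_t^{(j)}|\le C(z^2+z^{12}),\qquad 0\le j\le10, \tag{9}$$

uniformly in $L$ and $t$.

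Let $\phi$ be a primitive of $\int_0^1G_t\,dt$. Equation (5) now reads

$$L^{-3}\ln(\Xi_1/\Xi_0)=\int_I\phi'\,(\tilde B-B)\,dr=\mathsf E\,\phi(R)-\mathsf E\,\phi(\tilde R).$$

Expand $\phi$ about $r=1$ through tenth order, and bound the coefficients and the remainder by (9). Letting $L\to\infty$ gives (3). ∎

### The phase boundary

For the potential (1), choose the Barker–Henderson diameter

$$d=\mathsf E R=\sigma+\int_\sigma^\infty(1-e^{-\beta W})\,dr,\qquad \xi=\frac1{\kappa d}\le\frac1{\kappa\sigma}. \tag{10}$$

Let $Y$ have the Gumbel distribution function $\exp(-e^{-y})$. Then $R=\max(\sigma,R_0)$, where $\kappa R_0+\ln(R_0/\ell)=Y$. Thus $R$ is a function of $Y$ with Lipschitz constant $1/\kappa$. The difference of two independent copies of $Y$ has the logistic density, which is at most $e^{-|y|}$. Jensen's inequality gives

$$\mathsf E|R/d-1|^j\le2\,j!\,\xi^j \tag{11}$$

at every temperature.

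For $1\le k\le6$, let the law of $\tilde R$ be the $k$-point Gauss quadrature rule for the law of $R$. The corresponding potential is a hard core with $k-1$ flat repulsive steps. Its first $2k-1$ moments equal those of $R$.

A Gauss rule underestimates any function whose derivative of order $2k$ is nonnegative, so $\tilde m_{12}\le m_{12}$. By Hölder's inequality, $\mathsf E|\tilde R/d-1|^j=O(\xi^j)$ for $j\le12$. For $\xi\le1$ and bounded $z_*$, Theorem 1 therefore bounds the difference of the reduced pressures by $O(\xi^{\min(2k,11)})$.

The function $\beta pd^3$ is convex in $\ln z_*$, with slope $\rho d^3\le z_*$. Suppose that the reference system freezes at bounded $z_*$, with a jump in $\rho d^3$ bounded away from zero. Lemma 1 then gives

$$\beta\mu_m=\beta\tilde\mu_m+O(\xi^{\min(2k,11)}),\qquad \beta p_md^3=\beta\tilde p_md^3+O(\xi^{\min(2k,11)}), \tag{12}$$

uniformly in temperature. If both transitions are sharp and the pure phases have bounded compressibility, the coexisting densities agree to the square root of this error.

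For $k=1$ we recover the Barker–Henderson rule, with the hard-sphere value $\beta\tilde p_md^3\simeq11.56$ [2].

For $k=2$ the error is $O(\xi^4)$. The reference is a square shoulder with core $d_-$ and outer diameter $d_+$:

$$\frac{d_\pm}{d}=1+\frac{m_3}{2m_2}\pm\sqrt{m_2+\frac{m_3^2}{4m_2^2}},\qquad \beta\tilde W=\ln\frac{d_+-d_-}{d_+-d}. \tag{13}$$

For $k=3,4,5,6$ the errors are $O(\xi^6)$, $O(\xi^8)$, $O(\xi^{10})$ and $O(\xi^{11})$.

### Highly charged particles

When the core is rarely reached, a convenient reference is the inverse power $\beta\tilde W=(\sigma_\nu/r)^\nu$, whose melting line has been traced by simulation [14]. Its random diameter is $\tilde R=\sigma_\nu e^{Y/\nu}$.

Let $\gamma$ be Euler's constant. Define $r_0$ by $\ell e^{-\kappa r_0}/r_0=e^{-\gamma}$, and put $\varepsilon=1/(1+\kappa r_0)$. The variable $X=Y-\gamma$ has mean zero, variance $\pi^2/6$ and third moment $2\zeta(3)$.

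The quantity $q=\ln(R_0/r_0)$ solves $\kappa r_0(e^q-1)+q=X$. Hence

$$q=\varepsilon X-\tfrac12(1-\varepsilon)\varepsilon^2X^2+\tfrac13\varepsilon^3X^3+O\big(\varepsilon^4(1+X^4)\big)$$

for $|X|\le\varepsilon^{-1/2}$. Larger $|X|$ contribute less than any power of $\varepsilon$ to the moments we need. It follows that

$$\mathsf Eq=-\frac{\pi^2}{12}\varepsilon^2(1-\varepsilon)+\frac23\zeta(3)\varepsilon^3+O(\varepsilon^4),\qquad \operatorname{Var}q=\frac{\pi^2}6\varepsilon^2-2\zeta(3)\varepsilon^3+O(\varepsilon^4).$$

The mean and variance of $\ln(\tilde R/r_0)$ agree with these to $O(\varepsilon^4)$ if

$$\nu=1+\kappa r_0+\frac{6\zeta(3)}{\pi^2},\qquad \ln\frac{\sigma_\nu}{r_0}=-\frac\gamma\nu-\frac{\pi^2}{12}\varepsilon^2(1-\varepsilon)+\frac23\zeta(3)\varepsilon^3. \tag{14}$$

The third central moments of both logarithms are $2\zeta(3)\varepsilon^3+O(\varepsilon^4)$, and the higher ones are $O(\varepsilon^4)$. Expanding the exponential, we find that the bracket in (3), taken with $d=r_0$, is $O(\varepsilon^4)$.

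It remains to restore the core. Let $w=\beta W(\sigma)\ge1$. For $r<\sigma$ we have $\ell e^{-\kappa r}/r\ge w[1+\kappa(\sigma-r)]$. By (6), the core changes the reduced pressure by $O(\varepsilon e^{-w}/w)$.

Thus, for point particles or for $w\ge3\ln(1/\varepsilon)$, Eq. (12) holds for the inverse power (14) with error $O(\varepsilon^4)$. The usual local exponent $1+\kappa r$ [9] is thereby given a definite radius and a correction $6\zeta(3)/\pi^2\simeq0.73$.

## 4. The weak screening limit ($\kappa a\ll1$)

As in Ref. [1], we now take point particles. Put $a=(3/4\pi\rho)^{1/3}$, $\Gamma=\ell/a$ and $\lambda=\kappa a$. Following Ref. [5], define the correlation free energy $f$ by

$$\frac{\beta F}{N}=\ln\rho-1+\frac{3\Gamma}{2\lambda^2}+\frac{\Gamma\lambda}{2}+f(\Gamma,\lambda). \tag{15}$$

Let $f(\Gamma,0)$ be the excess free energy of the periodic one-component plasma.

**Theorem 2.** *There is an absolute $c>0$ such that, for every $\Gamma>0$ and $0\le\lambda'<\lambda\le1$,*

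$$c\,\Gamma\le\frac{f(\Gamma,\lambda')-f(\Gamma,\lambda)}{\lambda^2-\lambda'^2}\le\frac{16(1+\Gamma)^2}{\Gamma}. \tag{16}$$

### Proof of Theorem 2

Set $a=1$ and use a periodic cube of volume $V=L^3=4\pi N/3$. Define

$$g_\lambda(x)=\frac1V\sum_{k\ne0}\hat g_\lambda(k)e^{ik\cdot x},\qquad \hat g_\lambda(k)=\frac{4\pi}{k^2+\lambda^2}.$$

For $x$ in the central cell,

$$g_\lambda(x)=e^{-\lambda|x|}/|x|+O(1/L), \tag{17}$$

uniformly in $\lambda\ge0$. Indeed, let $p_t^L$ and $p_t$ be the periodic and free heat kernels. The error is at most $4\pi\int_0^\infty\sup_x|p_t^L-V^{-1}-p_t|\,dt$, which is finite and scales as $1/L$.

Put $H_\lambda=\sum_{i<j}g_\lambda(x_i-x_j)$ and $\Phi(x)=\sum_jg_\lambda(x-x_j)$. The finite-volume version of $f$ is

$$f_N=-\frac1N\ln\int e^{-\Gamma H_\lambda}\frac{dx_1\cdots dx_N}{V^N}-\frac{\Gamma\lambda}2 .$$

Write $\|\cdot\|$ for the root mean square over the Gibbs state and, for a field, also over position. Since $\partial g_\lambda/\partial(\lambda^2)=-g_\lambda*g_\lambda/4\pi$,

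$$\frac{\partial H_\lambda}{\partial(\lambda^2)}=-\frac1{8\pi}\int\Phi^2+\frac N{8\pi}(g_\lambda*g_\lambda)(0).$$

By (17), the last term integrates to $N[(\lambda-\lambda')/2+O(1/L)]$. Hence

$$f_N(\Gamma,\lambda')-f_N(\Gamma,\lambda)=\frac\Gamma6\int_{\lambda'^2}^{\lambda^2}\|\Phi\|^2\,d(\lambda^2)+O(\Gamma/L). \tag{18}$$

It remains to bound the fluctuations of the potential. Below we omit terms that vanish as $L\to\infty$, uniformly in $\lambda$.

*Step 1: the energy.* We adapt the argument of Lieb and Narnhofer [17]. Let $w_0(r)\le1/r$ be the Coulomb interaction of two unit charges, each spread uniformly over a unit ball. Then $w_0=1/r$ for $r\ge2$, $w_0(0)=6/5$ and $\int(1/r-w_0)\,d^3r=4\pi/5$.

Split the Yukawa potential into $e^{-\lambda r}(1/r-w_0)$ and $e^{-\lambda r}w_0$. The first part is nonnegative. After subtraction of its mean, it contributes at least $-3N/10$ to $H_\lambda$. The second is a product of positive definite functions, so it contributes at least $-Nw_0(0)/2$. Thus

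$$H_\lambda\ge-0.9\,N\qquad\text{for all }\lambda\ge0. \tag{19}$$

*Step 2: negative values of the potential.* Let $\Phi_i$ be $\Phi$ without particle $i$. Put $M=V^{-1}\int e^{-\Gamma\Phi}$ and $M_i=V^{-1}\int e^{-\Gamma\Phi_i}$. Both are at least one, by Jensen's inequality.

Given the other particles, $x_i$ has density $e^{-\Gamma\Phi_i}/VM_i$. Therefore

$$\big\langle M_i\,e^{\Gamma\Phi_i(x_i)}\big\rangle=1,\qquad \big\langle e^{\Gamma\Phi_i(x_i)}\big\rangle\le1. \tag{20}$$

By (17), $M\le e^{O(\Gamma/L)}M_i$. By convexity and (19),

$$\frac1N\sum_ie^{\Gamma\Phi_i(x_i)}\ge e^{2\Gamma H_\lambda/N}\ge e^{-1.8\Gamma}.$$

Averaging the identity in (20) over $i$ gives, for all $\lambda$,

$$1\le\langle M\rangle\le e^{1.8\Gamma}. \tag{21}$$

We shall use the following consequence of $x_+^2\le4e^{x-2}$:

$$\langle e^{tS}\rangle\le1\quad\Longrightarrow\quad\|S_+\|\le\frac2{et}\qquad(t>0). \tag{22}$$

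With (21), it yields $\|\Phi_-\|\le1.8+0.74/\Gamma$.

*Step 3: positive values of the smeared potential.* This step uses a form of the isotropic averaging method of Leblé and Thoma [18]. Take $0<\lambda\le1$. Let $\chi$ be the uniform probability density on the ball of radius $1/2$, and put $\Psi=\chi*\Phi$ and $\Psi_i=\chi*\Phi_i$.

We have $(-\nabla^2+\lambda^2)(\Phi_i+3/\lambda^2)\ge0$. By the mean value inequality, the average of $\Phi_i$ over the unit ball about $x$ is at most $\Theta\,\Phi_i(x)+c_0$, where

$$\Theta=\frac{3(\lambda\cosh\lambda-\sinh\lambda)}{\lambda^3}\in\Big[1,\frac3e\Big],\qquad c_0=\frac{3(\Theta-1)}{\lambda^2}<\frac5{16}.$$

Fix $|y|\le1/2$. The ball of radius $1/2$ about $x+y$ fills one eighth of that unit ball. Let $A_y\Phi_i(x)$ be the average over the rest. Then

$$S(x):=\Psi_i(x+y)-(8\Theta-7)\Phi_i(x)-2.5\ \le\ 7\,[\Phi_i(x)-A_y\Phi_i(x)].$$

Since $A_y$ is convolution with a probability density, Jensen's inequality gives

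$$\int e^{\Gamma S/7}e^{-\Gamma\Phi_i}\le\int e^{-\Gamma A_y\Phi_i}\le VM_i .$$

Hence $\langle e^{\Gamma S(x_i)/7}\rangle\le1$. Apply (22) to $S(x_i)$ and, using (20), to $\Phi_i(x_i)$. Particle $i$ itself contributes at most 3 to $\Psi$. We obtain

$$\|\Psi_+(x_i+y)\|\le5.5+\frac{16\,\Theta}{e\,\Gamma}\le5.5+\frac{6.5}{\Gamma}. \tag{23}$$

This bound holds near a particle. To extend it to all of space, multiply

$$(-\nabla^2+\lambda^2)\Psi=4\pi\Big[\sum_i\chi(x-x_i)-\rho\Big]$$

by $\Psi_+^2$ and integrate. The left side gives $\int(2\Psi_+|\nabla\Psi|^2+\lambda^2\Psi_+^3)\ge0$. Therefore

$$\frac1V\int\Psi_+^2\le\frac1N\sum_i\int\chi(y)\,\Psi_+^2(x_i+y)\,dy ,$$

and (23) gives $\|\Psi_+\|\le5.5+6.5/\Gamma$.

*Step 4: removal of the smearing.* From $0\le1-\hat\chi\le\min(2,k^2/40)$ we get

$$\frac{\hat g_\lambda^2(1-\hat\chi)^2}{\hat g_\lambda-\hat g_2}\le\frac{4\pi}3\Big(1+\frac4{k^2}\Big)(1-\hat\chi)^2\le4.2\,\frac VN .$$

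Parseval's identity and (17) give

$$\|\Phi-\Psi\|^2\le4.2\Big[\frac2N\langle H_\lambda-H_2\rangle+2-\lambda\Big]\le4.2\times3.8<16 .$$

Here we used (19) for $H_2$. We also used $\langle H_\lambda\rangle\le0$, which holds because the mean energy vanishes at $\Gamma=0$ and decreases with $\Gamma$.

Collecting the estimates,

$$\|\Phi\|^2\le(9.5+6.5/\Gamma)^2+(1.8+0.74/\Gamma)^2\le96\,(1+1/\Gamma)^2 . \tag{24}$$

Inserted in (18), this proves the upper bound in (16). It also shows that $f_N(\Gamma,0)$ converges.

*Step 5: the lower bound.* Let $\varphi$ be a smooth probability density supported in the ball of radius $1/2$. The field $\Phi*(-\nabla^2+\lambda^2)\varphi$ equals $-3$ at every point farther than $1/2$ from all particles. Such points fill at least $7/8$ of the volume. Young's inequality then bounds $\|\Phi\|$ below by a positive absolute constant. ∎

### The phase boundary

The function $-f$ is convex in $\Gamma$. Suppose that the plasma freezes at $\Gamma_0$ with a nonzero latent heat; simulation gives $\Gamma_0\simeq175$ [3]. Theorem 2 and Lemma 1 yield

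$$\Gamma_m(\lambda)=\Gamma_0+O(\lambda^2). \tag{25}$$

The melting line therefore has a finite limit and no term linear in $\lambda$. The closed-form line of Ref. [1] gives instead $\Gamma_m\propto\lambda^{-2}$.

The width of the coexistence region can be bounded without any assumption on the plasma. Widom's insertion formula [19] reads

$$\beta\mu=\ln\rho+\frac{4\pi\ell\rho}{\kappa^2}-\ln\langle M\rangle .$$

By (21), the last term lies in $[-1.8\Gamma,0]$. Summing over $N$ shows that the same bounds hold for both one-sided derivatives of the limiting free energy density.

Equate the chemical potentials at coexisting densities $\rho_f<\rho_s$, and use $4\pi\ell\rho/\kappa^2=3\Gamma/\lambda^2$. Every first-order transition of the point Yukawa system then satisfies

$$\frac{\rho_s-\rho_f}{\rho_s}\le\frac35\,\lambda_s^2 , \tag{26}$$

where $\lambda_s$ is evaluated at $\rho_s$.

Theorem 2 also gives the leading coefficient. At fixed $\ell$ and $\kappa$ we have $\Gamma\propto\rho^{1/3}$ and $\lambda\propto\rho^{-1/3}$. By (16), the variation of $\lambda$ contributes only $O(\lambda^2)$ to $\rho\,\partial f/\partial\rho$. Differentiating (15), we find

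$$\beta\mu=\ln\rho+\frac{4\pi\ell\rho}{\kappa^2}+\frac{\kappa\ell}2+f+\frac u3+O(\lambda^2),$$

where $u=\Gamma\,\partial f/\partial\Gamma$ is the correlation energy per particle in units of $k_BT$. Where necessary we take the right derivative at $\rho_f$ and the left derivative at $\rho_s$.

By (19), $f$ is Lipschitz in $\Gamma$. Together with (16) and (26), this shows that $\ln\rho$ and $f$ differ by $O(\lambda^2)$ between the phases. Hence

$$\frac{\rho_s-\rho_f}{\rho}=\frac{u_f-u_s}{9\Gamma}\,\lambda^2+O(\lambda^4), \tag{27}$$

uniformly for $\Gamma$ in compact subsets of $(0,\infty)$. If the coexisting phases tend to those of the plasma, $u_f-u_s$ tends to its latent heat.

## 5. Conclusions

We have located the melting line of the repulsive Yukawa system relative to simpler reference systems, with errors that are proved to vanish in the two limits considered in Ref. [1].

At strong screening the pressure is fixed by ten moments of the Boltzmann factor, up to an error of eleventh order. The reason is that eleven contacts between equal spheres cannot support a stress. This leads to the phase boundaries (12)–(14). At weak screening the potential has bounded fluctuations at every coupling, which gives the melting law (25) and the coexistence width (26), (27).

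Theorems 1 and 2 and the bound (26) need no hypothesis about the phases. Equations (12) and (25) require the transition of the reference system, and they do not identify the crystal structure. The constants are large at freezing, especially the factor $z_*^{12}$ in (3). The results are therefore asymptotic, and do not certify a numerical accuracy at moderate screening such as $\kappa\sigma=5$. Lemma 2 is sharp, but we have not shown that the exponent eleven in Theorem 1 is optimal.
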